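\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,top=3.8cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Squarefree integer parts of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are real numbers $\alpha>1$ for which $\fl{\alpha^n}$ is squarefree for every $n\ge 1$. Those in $[B/2,B]$ form a set of Hausdorff dimension $1-\log(\pi^2/6)/\log B+O(B^{-1/24})$. We obtain the analogous result for power-free values of a polynomial at $\fl{\alpha^n}$, whenever such values can be counted with a power-saving error. We also show that the $\alpha$ for which the square divisors of $\fl{\alpha^n}$ stay bounded have full dimension in every subinterval of $(1,\infty)$.
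\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Historical background}

In 1947, W.~H.~Mills \cite{Mills} found a real number $\alpha$ such that $\fl{\alpha^{3^n}}$ is prime for all $n\geq 1$, and K.~Matom\"aki \cite{Matomaki} later replaced $3^n$ by $2^n$. These constructions rely on the rapid growth of the sequence, since each term can be chosen from a long interval.

Much less is known about the multiplicative structure of $\fl{\alpha^n}$, where each term leaves only about $\alpha$ choices for the next. Most results produce composite terms. W.~Forman and H.~N.~Shapiro \cite{FS} showed that there are infinitely many when $\alpha=3/2$ or $4/3$; see \cite{AD,DN} for further work. Recently S.~Hahn, D.~Ismailescu, G.~Kim and M.~Kim \cite{HIKK} gave explicit Pisot numbers for which all terms are composite, and asked whether all but finitely many terms can be prime.

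The goal of this paper is to answer the corresponding question for squarefree numbers. As far as we know, no $\alpha>1$ was known to exist with $\fl{\alpha^n}$ squarefree for all $n$, or even for all large $n$. A related question for the sequences $\fl{\xi\, 10^n}$ is discussed by S.~J.~Miller, F.~Peng, T.~Popescu, J.~Siktar and N.~Wattanawanichkul \cite{Walk}.

The classical way to constrain a sequence of powers is to pick nested intervals one step at a time; see \cite[Chapters 2 and 3]{Bugeaud}. For large $\alpha$, this prescribes $\fl{\alpha^n}$ modulo any fixed integer. It does not give squarefree values. By the Chinese remainder theorem there are arbitrarily long runs of non-squarefree integers, so all the choices available at a given step may be bad.

We instead follow all surviving intervals at once, and give each prime its own scale. The multiples of $p^2$ are spread evenly in any window of length at least $p^2$, so we charge the loss they cause to the intervals that were alive about $2\log p/\log\alpha$ steps earlier. Primes too large for this are handled by a global count. The underlying recursion is not new. Versions of it are due to Y.~Peres and W.~Schlag \cite{PS} and to D.~Badziahin and S.~Velani \cite{BV}, and, for words, to J.~S.~Miller \cite{Miller} and M.~Rosenfeld \cite{Rosenfeld}.

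\subsection{Sifted sets and main results}

For a set $\cS$ of positive integers, let
\[
E(\cS):=\{\alpha>1:\ \fl{\alpha^n}\in\cS \text{ for every } n\ge 1\}.
\]

\begin{theorem}\label{thm:squarefree}
Let $\cS$ be the set of squarefree numbers. As $B\to\infty$,
\[
\dim_H\big(E(\cS)\cap[B/2,B]\big)=1-\frac{\log(\pi^2/6)}{\log B}+O(B^{-1/24}).
\]
In particular, $E(\cS)$ is non-empty and has Hausdorff dimension $1$.
\end{theorem}

This is a special case of a statement about sieves by prime powers.

\begin{definition}
Fix integers $k\ge 2$ and $K\geq 1$. For each prime $p$, let $\Omega_p$ be a proper subset of $\Z/p^k\Z$ with at most $K$ elements. The associated \emph{sifted set} and its \emph{density} are
\[
\cS:=\{x\ge 1:\ x \bmod p^k\notin\Omega_p \text{ for all } p\},\qquad
\delta:=\prod_p\Big(1-\frac{|\Omega_p|}{p^k}\Big)>0.
\]
Given $0<\eta\le \frac{1}{6k}$, we call $\cS$ \emph{$\eta$-regular} if
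\[
\#(\cS\cap[1,X])=\delta X+O(X^{1-\eta}).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cS$ be an $\eta$-regular sifted set of density $\delta$. As $B\to\infty$,
\[
\dim_H\big(E(\cS)\cap[B/2,B]\big)=1-\frac{\log(1/\delta)}{\log B}+O(B^{-\eta/2}).
\]
\end{theorem}

\begin{corollary}\label{cor:poly}
Each of the following properties holds, for all $n\geq 1$ simultaneously, on a set of $\alpha>1$ of Hausdorff dimension $1$.
\begin{enumerate}[\rm(i)]
\item $\fl{\alpha^n}$, $\fl{\alpha^n}+1$ and $\fl{\alpha^n}+2$ are all squarefree.
\item $\fl{\alpha^n}^2+1$ is squarefree.
\item $f(\fl{\alpha^n})$ is $(d-1)$-free. Here $f\in\Z[x]$ is any given irreducible polynomial of degree $d\ge 3$ such that no $p^{d-1}$ divides all its values.
\end{enumerate}
\end{corollary}

If bounded square divisors are allowed, then $\alpha$ need not be large.

\begin{theorem}\label{thm:bounded}
Let $J\subset(1,\infty)$ be a non-degenerate compact interval and let $s<1$. There is $D$ such that the set
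\[
\{\alpha\in J:\ d^2\nmid\fl{\alpha^n} \text{ for all } n\ge1 \text{ and all } d\ge D\}
\]
has Hausdorff dimension at least $s$.
\end{theorem}

Some comments on the scope of these results are in order.
\begin{enumerate}
\item The main term in Theorem \ref{thm:main} is the dimension predicted by a random model, in which each $\fl{\alpha^n}$ lies in $\cS$ with probability $\delta$, independently of the others.
\item For squarefree numbers, that model predicts solutions throughout the range $\alpha>\pi^2/6$. We fall short of this: Theorem \ref{thm:squarefree} applies only to large $\alpha$. Our results do not settle the question on primes in \cite{HIKK}, nor the one on base ten in \cite{Walk}.
\item Some global hypothesis such as regularity is needed in Theorem \ref{thm:main}, because a sifted set of positive density in the above sense can be empty. For example, let $\Omega_p$ be the class of $j$ when $p$ is the $j$-th prime.
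\end{enumerate}

In Sections \ref{sec:basic} and \ref{sec:main}, implied constants depend only on the sieve and on $\eta$. We write $|I|$ for the length of an interval $I$.

\section{Basic properties and examples}\label{sec:basic}

This section contains the two estimates that we need, one for the sieve and one for the maps $\alpha\mapsto\alpha^n$, together with examples of regular sets.

\subsection{Partial sieves}

For $X\ge1$, let $\cS^X$ be the set of positive integers $x$ such that $x\bmod p^k\notin\Omega_p$ for all primes with $p^k\le X^{1/4}$. Thus $\cS\subseteq\cS^X$. Unlike $\cS$, the set $\cS^X$ is well distributed in all short intervals.

\begin{lemma}\label{lem:sieve}
Any $H\ge X^{1/2}$ consecutive positive integers contain
\[
\delta H+O\big(HX^{-1/(6k)}\big)
\]
elements of $\cS^X$. Consequently, $\cS$ is $\eta$-regular if and only if
\begin{equation}\label{eq:tail}
\#\big((\cS^X\setminus\cS)\cap[1,X]\big)\ll X^{1-\eta}.
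\end{equation}
\end{lemma}

\begin{proof}
We truncate the inclusion--exclusion formula in the usual way. Put $z=X^{1/(4k)}$. Let $N(x)$ be the product of the primes $p\le z$ with $x\bmod p^k\in\Omega_p$, so that $x\in\cS^X$ exactly when $N(x)=1$.

If $N(x)>1$ and $q$ is a prime factor of it, then pairing $e$ with $qe$ gives
\[
\sum_{d\mid N(x),\ d\le z}\mu(d)=\sum_{e\mid N(x)/q,\ e\le z<qe}\mu(e).
\]
In the last sum, $z<qe\le z^2$. Hence, for every $x$,
\begin{equation}\label{eq:trunc}
\Big|\mathbf 1_{\cS^X}(x)-\sum_{d\mid N(x),\ d\le z}\mu(d)\Big|\le\#\{d\mid N(x):\ z<d\le z^2\}.
\end{equation}

For squarefree $d$, set $\rho(d)=\prod_{p\mid d}|\Omega_p|$. Then $\rho(d)\le K^{\omega(d)}\ll d^{1/4}$ and $\sum_d\mu(d)\rho(d)d^{-k}=\delta$. If all prime factors of $d$ are at most $z$, then $d\mid N(x)$ for $\rho(d)(Hd^{-k}+O(1))$ of our $H$ integers. Summing \eqref{eq:trunc} over $x$, we find that the count differs from $\delta H$ by
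\[
\ll H\sum_{d>z}d^{-7/4}+\sum_{d\le z^2}d^{1/4}\ll HX^{-3/(16k)}+X^{5/(8k)}.
\]
As $k\ge2$ and $H\ge X^{1/2}$, this is $O(HX^{-1/(6k)})$.

The second assertion follows by applying the first to the integers in $[1,X]$.
\end{proof}

\subsection{Examples}\label{subsec:examples}

The squarefree numbers correspond to $k=2$ and $\Omega_p=\{0\}$. Their counting function is $6X/\pi^2+O(X^{1/2})$, so they are $\frac1{12}$-regular. Thus Theorem \ref{thm:main} implies Theorem \ref{thm:squarefree}.

For Corollary \ref{cor:poly}(i), take $k=2$ and $\Omega_p=\{0,-1,-2\}$. The left side of \eqref{eq:tail} is then at most
\[
\sum_{X^{1/8}<p\le\sqrt{X+2}}3\Big(\frac X{p^2}+1\Big)\ll X^{7/8},
\]
so this set is also $\frac1{12}$-regular.

For an irreducible polynomial $f$, let $\Omega_p$ be its set of roots modulo $p^k$. By Hensel's lemma, $|\Omega_p|\le\deg f$ for all but finitely many $p$. Regularity now asks for a power-saving error in the count of $k$-free values of $f$. We use two known cases.
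\begin{itemize}
\item T.~Estermann \cite{Estermann} proved that $x^2+1$ is squarefree for $\delta X+O(X^{2/3}\log X)$ positive integers $x\le X$.
\item T.~Reuss \cite{Reuss} proved that if $f$ is as in Corollary \ref{cor:poly}(iii), then $f(x)$ is $(d-1)$-free for $\delta X+O_f(X^{1-\kappa})$ positive integers $x\le X$, for some $\kappa>0$.
\end{itemize}
In both cases $\delta$ is the Euler product defined above. So Corollary \ref{cor:poly} also follows from Theorem \ref{thm:main}, on letting $B\to\infty$.

\subsection{The intervals on which a term is constant}

For positive integers $n$ and $x$, write
\[
I_n(x):=[x^{1/n},(x+1)^{1/n}].
\]
We have $\fl{\alpha^n}=x$ on this interval, except at its right endpoint. If $I_n(x)\subseteq[A,B]$, the mean value theorem gives
\begin{equation}\label{eq:length}
\frac1{nB^{n-1}}\le |I_n(x)|\le\frac1{nA^{n-1}}.
\end{equation}

\begin{lemma}\label{lem:distortion}
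Let $I=I_m(x)\subset[A,\infty)$ with $A\geq 1$. Let $j\ge1$ and $\varphi(\alpha)=\alpha^{m+j}$. Then $|\varphi(I)|\ge A^j$, and every finite union of intervals $Y\subseteq\varphi(I)$ satisfies
\[
\Big(1+\frac1A\Big)^{-j}\frac{|Y|}{|\varphi(I)|}\le\frac{|\varphi^{-1}(Y)|}{|I|}\le\Big(1+\frac1A\Big)^{j}\frac{|Y|}{|\varphi(I)|}.
\]
\end{lemma}

\begin{proof}
We have $|\varphi(I)|=(x+1)^{1+j/m}-x^{1+j/m}\ge x^{j/m}\ge A^j$. The ratio of the largest to the smallest value of $\varphi'$ on $I$ is $(1+1/x)^{(m+j-1)/m}$. This is at most $(1+1/A)^j$, since $x\ge A$ and $m+j-1\le mj$.
\end{proof}

\section{A gap lemma}\label{sec:gap}

We now give a criterion for a large set to remain after gaps are removed from a tree of intervals. It is a variant of the results on generalized Cantor sets in \cite{BV}. We count length rather than intervals, because our intervals have unequal sizes.

A \emph{tree of intervals} is a sequence of finite families $\cP_0=\{J\},\cP_1,\cP_2,\dots$ of non-degenerate compact intervals. The members of $\cP_n$ have disjoint interiors, and for $n\geq1$ each lies in a member of $\cP_{n-1}$, called its parent.

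Suppose that for $1\le j\le n$ we are given a family $\cG_{n,j}\subseteq\cP_n$, whose members we call \emph{gaps of level $n$ and depth $j$}. We say that $J$ \emph{survives}, and that a member of $\cP_n$ survives if its parent survives and it is not a gap. Let $C$ be the set of points that lie in a surviving interval of every level.

\begin{lemma}[Gap lemma]\label{lem:gap}
Let $1<\lambda\le\Lambda$, $c>0$, $\theta\in(1/\lambda,1)$ and $a_1,a_2,\ldots\ge0$. Assume that:
\begin{enumerate}[\rm(i)]
\item $c\Lambda^{-n}\le|I|\le c^{-1}\lambda^{-n}$ for all $I\in\cP_n$;
\item for all $I\in\cP_{n-1}$, the members of $\cP_n\setminus\cG_{n,1}$ contained in $I$ have total length at least $(1-a_1)|I|$;
\item for $2\le j\le n$ and all $I\in\cP_{n-j}$, the members of $\cG_{n,j}$ contained in $I$ have total length at most $a_j|I|$;
\item $\sum_{j\ge1}a_j\theta^{1-j}<1-\theta$.
\end{enumerate}
Then $\dim_H C\ge\log(\theta\lambda)/\log\Lambda$.
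\end{lemma}

\begin{proof}
Put $s=\log(\theta\lambda)/\log\Lambda>0$ and $\sigma=1-\theta-\sum_ja_j\theta^{1-j}>0$. It is enough to find $\varepsilon>0$ such that no countable family of open intervals $V$ with $\sum|V|^s<\varepsilon$ covers $C$.

Consider such a family. For small $\varepsilon$, each $V$ has a level $n\ge1$ defined by $\Lambda^{-n-1}<|V|\le\Lambda^{-n}$. The number of intervals $V$ of level $n$ is at most
\[
\varepsilon\Lambda^{(n+1)s}=\varepsilon\Lambda^s(\theta\lambda)^n.
\]
By (i), each of them meets at most $c^{-1}+2$ members of $\cP_n$. Call these members \emph{marked}. Using (i) again, the marked members of $\cP_n$ have total length at most $c^{-1}(c^{-1}+2)\Lambda^s\varepsilon\,\theta^n$. We fix $\varepsilon$ so small that this is at most $\sigma\theta^{n-1}|J|$ for all $n$.

Repeat the construction, now discarding the marked intervals as well as the gaps. Let $L_n$ be the total length retained at level $n$, so that $L_0=|J|$. We claim that
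\begin{equation}\label{eq:growth}
L_n\ge\theta L_{n-1}\qquad(n\ge1).
\end{equation}

Suppose that this holds at all levels below $n$. Then $L_{n-j}\le\theta^{1-j}L_{n-1}$ for $1\le j\le n$. A gap of level $n$ and depth $j$ whose parent was retained lies in a retained interval of level $n-j$. Therefore (ii) and (iii) give
\begin{align*}
L_n&\ge(1-a_1)L_{n-1}-\sum_{j=2}^na_jL_{n-j}-\sigma\theta^{n-1}L_0\\
&\ge\Big(1-\sum_{j\ge1}a_j\theta^{1-j}-\sigma\Big)L_{n-1}=\theta L_{n-1}.
\end{align*}
This proves \eqref{eq:growth}.

The unions of the retained intervals thus form a decreasing sequence of non-empty compact sets. A point in their intersection belongs to $C$. It belongs to no $V$, because at the level of $V$ it lies in an unmarked interval.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section, $B$ is large.

\subsection{The upper bound}

Let $b$ be an integer with $B/2-1\le b\le B$, and put
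\[
\mathcal X_n=\{\fl{\alpha^n}:\ \alpha\in E(\cS)\cap[b,b+1)\}.
\]
For $x\in\mathcal X_n$ we have $I_n(x)\subseteq[b,b+1]$. As $\alpha$ runs through $I_n(x)$, the power $\alpha^{n+1}$ runs through an interval of length at most $(1+1/n)(b+1)$, which is at most $b+2$ once $n>b$.

For such $n$, the value of $\fl{\alpha^{n+1}}$ is therefore confined to $b+4$ consecutive integers. By Lemma \ref{lem:sieve} with $X=b$, at most $\delta b+O(b^{1-\eta})$ of these lie in $\cS$. So
\[
\#\mathcal X_{n+1}\le\big(\delta b+O(b^{1-\eta})\big)\,\#\mathcal X_n\qquad(n>b).
\]
The intervals $I_n(x)$ with $x\in\mathcal X_n$ cover $E(\cS)\cap[b,b+1)$, and by \eqref{eq:length} they have length at most $b^{1-n}$. Hence
\[
\dim_H\big(E(\cS)\cap[b,b+1)\big)\le\frac{\log(\delta b+O(b^{1-\eta}))}{\log b}\le1-\frac{\log(1/\delta)}{\log B}+O(B^{-\eta}).
\]
Taking the maximum over $b$ gives the upper bound.

\subsection{The lower bound}

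Let
\[
A=\fl B-\lceil B^{1-\eta/2}\rceil,\qquad J=[A,\fl B].
\]
Then $A\ge B/2\ge B^{1/2}$ and $|J|\ge B^{1-\eta/2}$. Put $\cP_0=\{J\}$, and let $\cP_n$ consist of the intervals $I_n(x)$ that are contained in a member of $\cP_{n-1}$. By \eqref{eq:length}, hypothesis (i) of Lemma \ref{lem:gap} holds with $\lambda=A$ and any $\Lambda>B$, for a suitable $c$.

We declare $I_n(x)\in\cP_n$ to be a gap when $x\notin\cS$. Since
\[
\cS\subseteq\cS^{B^n}\subseteq\cS^B,
\]
there are three kinds of gaps. We assign depths to them and estimate their lengths in turn.

\smallskip
\textbf{Small primes: $x\notin\cS^B$.} These gaps have depth $1$. Let $I\in\cP_{n-1}$. We claim that the children $I_n(x)$ of $I$ with $x\in\cS^B$ have total length at least
\begin{equation}\label{eq:small}
\big(\delta-O(B^{-\eta})\big)|I|.
\end{equation}
For $n=1$, the children are the $|J|\ge B^{1/2}$ unit intervals that make up $J$, and Lemma \ref{lem:sieve} gives the claim.

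For $n\ge2$, the image of $I$ under $\alpha\mapsto\alpha^n$ has length $H\ge A$, by Lemma \ref{lem:distortion}. It contains at least $H-2$ consecutive intervals $[x,x+1]$, and these correspond to the children of $I$. By Lemma \ref{lem:sieve}, at least $(\delta-O(B^{-\eta}))H$ of them have $x\in\cS^B$. Now Lemma \ref{lem:distortion} with $j=1$ gives \eqref{eq:small}.

\smallskip
\textbf{Intermediate primes: $x\in\cS^B\setminus\cS^{B^n}$.} Here $n\ge2$, and we may choose a prime $p$ with
\[
B^{1/4}<p^k\le B^{n/4},\qquad x\bmod p^k\in\Omega_p.
\]
We give the gap depth $j=j(p)$, the least integer with $A^j\ge p^k$. As $A\ge B^{1/2}$, we have $1\le j\le\lceil n/2\rceil\le n-1$.

Fix $p$ and $I\in\cP_{n-j}$. The image of $I$ under $\alpha\mapsto\alpha^n$ has length $H\ge A^j\ge p^k$. It therefore contains at most
\[
K(Hp^{-k}+1)\le2KHp^{-k}
\]
intervals $[x,x+1]$ with $x\bmod p^k\in\Omega_p$. By Lemma \ref{lem:distortion}, the gaps in $I$ due to $p$ have total length at most $2^{j+1}Kp^{-k}|I|$.

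Every prime in this range with $j(p)=j$ satisfies $p^k>B^{j/4}$. This is clear for $j=1$, while for $j\ge2$ we have $p^k>A^{j-1}\ge B^{j/4}$. Since $\sum_{p^k>Y}p^{-k}\ll Y^{-1/2}$, the gaps of this kind with level $n$ and depth $j$ inside $I$ have total length
\begin{equation}\label{eq:medium}
\ll2^jB^{-j/8}|I|.
\end{equation}

\smallskip
\textbf{Large primes: $x\in\cS^{B^n}\setminus\cS$.} These gaps have depth $n$, so they are measured against $J$ itself. We have $x\le B^n$, so by \eqref{eq:tail} there are $O(B^{n(1-\eta)})$ of them. By \eqref{eq:length}, each has length at most $A^{1-n}\le2^nB^{1-n}$. Their total length is thus
\begin{equation}\label{eq:large}
\ll2^nB^{1-n\eta}\le2^nB^{-n\eta/2}|J|.
\end{equation}

\smallskip
Recall that $\eta\le1/12$. By \eqref{eq:small}, \eqref{eq:medium} and \eqref{eq:large}, there is a constant $M>0$, independent of $B$, such that hypotheses (ii) and (iii) of Lemma \ref{lem:gap} hold with
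\[
a_1=1-\delta+MB^{-\eta/2},\qquad a_j=M2^jB^{-j\eta/2}\quad(j\ge2).
\]
Take $\theta=\delta-2MB^{-\eta/2}$. For large $B$ we have $\theta\ge\delta/2>1/A$, and
\[
\sum_{j\ge2}a_j\theta^{1-j}=O(B^{-\eta})<MB^{-\eta/2}=1-\theta-a_1.
\]
So hypothesis (iv) holds as well. Applying the lemma and letting $\Lambda$ decrease to $B$, we obtain
\[
\dim_HC\ge\frac{\log(\theta A)}{\log B}=1-\frac{\log(1/\delta)}{\log B}+O(B^{-\eta/2}).
\]

Finally, let $\alpha\in C$. For each $n$ there is $x\in\cS$ with $\alpha\in I_n(x)$, and then $\fl{\alpha^n}=x$ unless $\alpha^n$ is an integer. Apart from countably many points, $C$ is therefore contained in $E(\cS)\cap[B/2,B]$. This finishes the proof. \qed

\section{Application: bounded square divisors in every interval}

When $\alpha$ is close to $1$, the intervals $I_n(x)$ are far from nested. We therefore apply the gap lemma to a dyadic tree. In this section, implied constants depend only on $J$.

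\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Write $J=[A,B]$ with $A>1$. Let $\cP_\ell$ be the subdivision of $J$ into $2^\ell$ equal closed intervals, so that we may take $\lambda=\Lambda=2$. Fix $D\ge2$.

Call a triple of positive integers $(n,d,u)$ \emph{bad} if $d\ge D$ and $I_n(d^2u)$ meets $J$. Given a bad triple, define $m\ge0$ and $j\ge2$ by
\[
2^m\le nu<2^{m+1},\qquad2^j\le d^2<2^{j+1}.
\]
We declare all members of $\cP_{m+j}$ that meet $I_n(d^2u)$ to be gaps of depth $j$. With this choice, no $\alpha\in C$ has $d^2\mid\fl{\alpha^n}$ for any $n\ge1$ and $d\ge D$.

For $x=d^2u$ we have $x^{1/n}\le B$, so
\[
|I_n(x)|\le\frac{x^{1/n}}{nx}\le B\,2^{-m-j}.
\]
Hence each bad triple produces $O(1)$ gaps.

Now fix $m$, an interval $I\in\cP_m$ with left endpoint $\alpha_0$, and an integer $d$. We claim that only $O(1)$ bad triples with these values of $m$ and $d$ produce a gap inside $I$.

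For such a triple there is $\alpha\in I$ with $d^2u\le\alpha^n\le d^2u+1$. We have $|\log\alpha-\log\alpha_0|\ll2^{-m}$ and $n2^{-m}\asymp1/u$. It follows that
\begin{equation}\label{eq:logs}
\log u=n\log\alpha_0-2\log d+O(n2^{-m}).
\end{equation}
Since $u\asymp2^m/n$, this implies
\[
n\log\alpha_0+\log n=m\log2+2\log d+O(1).
\]
The left side increases by at least $\log A>0$ when $n$ increases by $1$, so there are $O(1)$ possible values of $n$. For a given $n$, the logarithms of distinct integers $u<2^{m+1}/n$ differ by $\gg n2^{-m}$. So \eqref{eq:logs} leaves $O(1)$ values of $u$, and the claim follows.

There are $O(2^{j/2})$ integers $d$ with a given value of $j$, and none of them is at least $D$ unless $2^{j+1}>D^2$. Each gap of depth $j$ and level $m+j$ has length $2^{-j}|I|$. Therefore hypotheses (ii) and (iii) of Lemma \ref{lem:gap} hold with
\[
a_j=0\quad\text{if }2^{j+1}\le D^2,\qquad a_j=O(2^{-j/2})\quad\text{otherwise}.
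\]

Choose $\theta\in(2^{-1/2},1)$ with $\log(2\theta)/\log2\ge s$. The series $\sum_j2^{-j/2}\theta^{1-j}$ converges, so hypothesis (iv) holds once $D$ is large enough. The gap lemma then gives $\dim_HC\ge s$.
\end{proof}

\end{document}
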